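# Surface/State correspondence, $T\overline T$ deformation and inverse mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time slice of a uniform cutoff surface in AdS$_3$ has been proposed as the dual of the ground state of a $T\overline T$-deformed holographic CFT. We extend this proposal to an infinite-dimensional class of convex surfaces, at large central charge and finite coupling. An explicit symplectic map identifies these surfaces with an open set in a product of two Virasoro orbits. We show that the $T\overline T$ deformation of a fixed state is the inverse mean curvature flow of its surface. Consequently, every strictly convex closed curve on a static slice determines a state of the undeformed CFT. Linearizing the flow gives the deformed ground state as a squeezed state, and gives its overlaps, information metric and complexity in closed form.

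## I. Introduction

The entropy of a black hole is set by its area, and this observation led to the holographic principle [1]. Its best understood example, the AdS/CFT correspondence [2], places the quantum state on the boundary at infinity. The surface/state correspondence [3] goes further and assigns a state to each convex codimension-two surface in the bulk. The difficulty is to identify that state.

Chen, Chen and Zhang [4] gave a prescription for one family of surfaces. They used the duality [5] between AdS$_3$ gravity with a finite cutoff and the $T\overline T$ deformation [6] of a holographic CFT, and identified the time slice of a uniformly displaced boundary with the deformed ground state. They left the states of other surfaces open. Their information metric was fixed by dimensional analysis up to an unknown constant, and they took the deformation to be the shortest path between states.

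In this paper we find the states of general convex surfaces, subject to a bound on their torsion. We then ask how a surface moves when the coupling $\mu$ changes and the state is held fixed. We find that each point moves along the curvature vector, with speed inversely proportional to the curvature. This is the inverse mean curvature flow of mathematical relativity [7]. To our knowledge it has not been identified with the $T\overline T$ deformation before.

The flow of states has been studied in field theory. Kruthoff and Parrikar [8] found its bilocal generator, described it as a Bogoliubov transformation and suggested a tensor network interpretation. Guica, Monten and Tsiares [9] constructed the flowed Virasoro generators in the classical theory, where the central charge is absent and the deformed energy density is algebraic in the undeformed densities [10]. We find that the central charge turns this algebraic relation into a nonlinear diffusion equation.

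On the gravity side, Guica and Monten [11] found the general solution and its Virasoro symmetry in field-dependent coordinates. Chern–Simons boundary actions were derived in [12]. Kraus, Monten and Myers [13] obtained the symplectic form of the Dirichlet problem perturbatively and asked for an all-orders change of variables that simplifies it; see also [14]. Our coordinates $\theta_\pm$ below are the counterparts of those in [9, 11]. We prove that they give such a change of variables, and we determine its inverse and its exact range.

Circuit interpretations of the cutoff were developed in [15]. With the flow in hand, we can write the circuit that acts on the ground state explicitly and prove that it is the shortest Gaussian one.

Throughout, we work in the stress-tensor sector, with $c\to\infty$ at fixed $c\mu$. Section II is exact in classical gravity. Section III adds the leading, Gaussian, quantum fluctuations.

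## II. Surface/State correspondence, $T\overline T$ deformation and curvature flow

### A. Surface/State correspondence

We set the AdS radius to one and write $k=1/8\pi G=c/12\pi$. AdS$_3$ is the quadric $X\cdot X=-1$ in $\mathbb R^{2,2}$, and a closed codimension-two surface $\Sigma$ is a spacelike curve $X(x)$ with $x\sim x+2\pi$. We parametrize it with constant speed $R$, and a prime denotes $\partial_x$.

Suppose the curvature vector is spacelike and nonzero. Let $S$ be the unit tangent, $N$ the unit principal normal and $U$ the future unit binormal. Then
$$X'=RS,\quad S'=R(X+\kappa N),\quad N'=R(\tau U-\kappa S),\quad U'=R\tau N,\tag{1}$$
with curvature $\kappa>0$ and torsion $\tau$.

Identify $\mathbb R^{2,2}$ with the real $2\times2$ matrices, so that $V\cdot V=-\det V$. For a suitable orientation of $\Sigma$, the frame is
$$(X,S,N,U)=g_+\,(-J,\ \sigma_3,\ -\sigma_1,\ 1)\,g_-^{-1},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\tag{2}$$
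with $g_\pm\in SL(2,\mathbb R)$. Equations (1) become
$$A_\pm\equiv g_\pm^{-1}g_\pm'=\begin{pmatrix}0&a_\pm\\-b_\pm&0\end{pmatrix},\quad a_\pm=\frac R2(\kappa+1\mp\tau),\quad b_\pm=\frac R2(\kappa-1\pm\tau).\tag{3}$$
We will often use
$$a_\pm-b_\mp=R,\qquad a_\pm+b_\pm=R\kappa,\qquad a_\pm-b_\pm=R(1\mp\tau).\tag{4}$$

We call $\Sigma$ *convex* if, in addition, each $g_\pm$ winds once in $PSL(2,\mathbb R)$, as it does for a round circle. We call a convex surface *admissible* if $a_\pm>0$, that is, $|\tau|<1+\kappa$. Since $(X-N)'=R[(1+\kappa)S-\tau U]$, this says that the geodesics leaving $\Sigma$ along $-N$ reach infinity on a spacelike curve.

Every strictly convex simple closed curve in a totally geodesic hyperbolic plane is admissible, with $\tau=0$. We call these surfaces *static*.

### B. $T\overline T$-deformed CFT

In the normalization of [4], the Hamiltonian on a circle of length $2\pi$ obeys
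$$\partial_\mu H=\oint O\,dx,\qquad O=T\overline T-\Theta^2=\pi^2(T_{tt}T_{xx}-T_{tx}^2).\tag{5}$$
The dual boundary is a flat cylinder with metric $R^2(-dt^2+dx^2)$, where $\mu=6/(\pi cR^2)$.

Its slice $t=0$ is a geodesic of the cylinder, so $N$ is normal to the cylinder and $U$ points along $\partial_t$. By (1), the $SS$ and $SU$ components of the second fundamental form are $\kappa$ and $\tau$. The Gauss equation for a flat surface fixes the $UU$ component to be $(\tau^2-1)/\kappa$. The Brown–York tensor, with the standard counterterm, is therefore
$$\mathcal H\equiv T_{tt}=kR^2(1-\kappa),\quad \mathcal P\equiv-T_{tx}=kR^2\tau,\quad T_{xx}=kR^2\Big(\frac{1-\tau^2}{\kappa}-1\Big).\tag{6}$$
Equivalently,
$$\kappa=1-2\pi^2\mu\mathcal H,\qquad \tau=2\pi^2\mu\mathcal P,\qquad O=\pi^2\,\frac{\mathcal H^2-\mathcal P^2}{\kappa}.\tag{7}$$

To describe variations, write
$$\Lambda_\pm\equiv g_\pm^{-1}\delta g_\pm=\begin{pmatrix}\gamma_\pm&\alpha_\pm\\-\beta_\pm&-\gamma_\pm\end{pmatrix}.$$
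In each sector, $\delta A=\Lambda'+[A,\Lambda]$ reads
$$\delta a=\alpha'-2a\gamma,\qquad\delta b=\beta'+2b\gamma,\qquad\gamma'=a\beta-b\alpha .\tag{8}$$
By (2), the displacement $\delta X=fU+\xi S+\nu N$ has components
$$f+\xi=\alpha_+-\beta_-,\qquad f-\xi=\beta_+-\alpha_-,\qquad\nu=\gamma_++\gamma_-.\tag{9}$$

The symplectic form of three-dimensional gravity is the difference of two Chern–Simons forms $k\int\mathrm{tr}\,\delta_1A\wedge\delta_2A$ [16], each of which is closed. On flat connections it reduces to
$$\omega=k(\omega_+-\omega_-),\qquad\omega_\pm(\delta_1,\delta_2)=\oint\mathrm{tr}\,(\Lambda_{1\pm}\,\delta_2A_\pm)\,dx.\tag{10}$$
Using $\mathrm{tr}\,\Lambda\,\delta A=-\alpha\,\delta b-\beta\,\delta a$ together with (4) and (9), we obtain
$$\omega(\delta_1,\delta_2)=k\oint\Big[f_1\,\delta_2(R-R\kappa)-\xi_1\,\delta_2(R\tau)-(\beta_+-\beta_-)_1\,\delta_2R\Big]dx.\tag{11}$$
At fixed $R$, this says that the displacement $(f,\xi)$ is generated by the Brown–York charge $R^{-1}\oint(f\mathcal H-\xi\mathcal P)\,dx$. So (10) is the symplectic structure of [13].

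All these quantities depend only on the curve. We therefore take parametrized curves, modulo isometries, as the phase space. A related description of a filled disk by its boundary curve appears in [17].

### C. The state of a convex surface

The vacuum Virasoro orbit $\mathcal O$ [18] consists of the periodic functions $q(\theta)$ for which the ratio of two independent solutions of $\partial_\theta^2\psi+q\psi=0$ maps the circle diffeomorphically onto $\mathbb{RP}^1$. The chiral stress tensor is $T=-cq/6$, and the vacuum is $q=1/4$.

Let $G^{-1}\partial_\theta G=\mathcal A$, where $\mathcal A$ has the form (3) with $a=1$ and $b=q$. Then (8) gives $\delta q=\frac12\partial_\theta^3\alpha+2q\,\partial_\theta\alpha+\alpha\,\partial_\theta q$, and
$$k\,\omega_{\mathcal O}(\delta_1,\delta_2)\equiv k\oint\mathrm{tr}\,(G^{-1}\delta_1G\;\delta_2\mathcal A)\,d\theta=\frac1{2\pi}\oint\alpha_1\,\delta_2T\,d\theta\tag{12}$$
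is the Kirillov–Kostant form with central charge $c$. A point of $\mathcal O\times\mathcal O$ labels a coherent state of the two Virasoro algebras.

Given an admissible surface, define
$$R_\pm=\oint\frac{a_\pm\,dx}{2\pi},\qquad\theta_\pm'=\frac{a_\pm}{R_\pm},\qquad q_\pm(\theta_\pm)=R_\pm^2\,\frac{b_\pm}{a_\pm}.\tag{13}$$
Let $K=R_++R_--R$, so that $2\pi K$ is the total curvature. We fix the integration constants of $\theta_\pm$ by
$$\oint(\sigma-\theta_\pm)\,d\theta_\pm=0,\qquad K\sigma\equiv R_+\theta_++R_-\theta_--Rx .\tag{14}$$

**Result 1.** *At each $\mu$, the map $\Sigma\mapsto(q_+,q_-)$ is a bijection from admissible surfaces, modulo isometries, onto the open subset (20) of $\mathcal O\times\mathcal O$. It carries $\omega$ to $k[\omega_{\mathcal O}(q_+)-\omega_{\mathcal O}(q_-)]$. With $\bar q_\pm$ the means over $\theta$, the Hamiltonian is*
$$H=\frac{1-\sqrt{1-2\pi\mu E_0+\pi^2\mu^2P^2}}{\pi\mu},\quad E_0=-\frac c6(\bar q_++\bar q_-),\quad P=\frac c6(\bar q_+-\bar q_-).\tag{15}$$

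*The map is well defined.* Write $\theta_\pm=x+\varphi_\pm$ and let $\bar\varphi_\pm$ be the means over $x$. Set
$$\Pi=R_+R_-,\qquad W=\frac1{2\pi}\oint\varphi_+\varphi_-'\,dx .$$
Conditions (14) read $(R_\pm-K)\bar\varphi_\pm+R_\mp\bar\varphi_\mp=\pm R_\mp W$. The determinant of this system is $-KR\neq0$, and its solution is
$$\bar\varphi_\pm=\mp R_\mp W/K.\tag{16}$$

By (3) and (13),
$$g_\pm=G_\pm(\theta_\pm)\,\mathrm{diag}(R_\pm^{-1/2},R_\pm^{1/2}),$$
where $G_\pm$ is associated with $q_\pm$ as above. The second column of $G_\pm$ solves $\partial_\theta^2\psi+q_\pm\psi=0$. Its direction turns monotonically and, by convexity, covers $\mathbb{RP}^1$ once. Hence $q_\pm\in\mathcal O$.

*The Hamiltonian.* From $b_\pm=a_\mp-R$ we have
$$q_\pm\theta_\pm'=R_\pm b_\pm=\bar q_\pm+\Pi\,\varphi_\mp',\qquad\bar q_\pm=\Pi-RR_\pm .\tag{17}$$
Solving the last pair of equations gives
$$K^2=R^2+2(\bar q_++\bar q_-)+\frac{(\bar q_+-\bar q_-)^2}{R^2},\qquad R_\pm=\frac12\Big(K+R\mp\frac{\bar q_+-\bar q_-}{R}\Big).\tag{18}$$
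Integrating (6) gives $H=\frac c6R(R-K)$ and $\oint\mathcal P\,dx=\frac c6R(R_--R_+)$. With (18), these are (15).

*The inverse.* Given $q_\pm$, define $K>0$ and $R_\pm$ by (18), and put $y_\pm=q_\pm/R_\pm^2$. For any admissible surface, (4) gives $K\,d\sigma=R_\pm(1+y_\pm)\,d\theta_\pm$. Together with (14), this forces
$$\sigma=\theta_\pm+\frac{\partial_\theta^{-1}q_\pm}{KR_\pm},\qquad R\,\frac{dx}{d\sigma}=K\,\frac{1-y_+y_-}{(1+y_+)(1+y_-)} .\tag{19}$$
Here $\partial^{-1}$ removes the mean of a function and takes the primitive with zero mean. Admissibility therefore requires
$$K^2>0,\qquad R_\pm>0,\qquad y_\pm>-1,\qquad y_+y_-<1\ \text{ at equal }\sigma .\tag{20}$$

Conversely, suppose (20) holds. Then the first equation of (19) determines $\theta_\pm(\sigma)$, and (14) determines an increasing function $x(\sigma)$. The functions $a_\pm=R_\pm\theta_\pm'>0$ and $b_\pm=y_\pm a_\pm$ obey $a_\pm-b_\mp=R$, so they have the form (3) with $\kappa>0$. Both $G_\pm$ are antiperiodic and wind once, so $X=-g_+Jg_-^{-1}$ is a closed admissible curve. It is unique up to the left multiplications of $G_\pm$, which are isometries.

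Letting $\theta_\pm$ vary independently extends this curve to a flat surface, with null coordinates given by $R\,d(x\pm t)=R_\pm d\theta_\pm-q_\mp d\theta_\mp/R_\mp$. This is the classical product construction of flat surfaces [19]. It shows that every admissible curve is the time slice of a flat cutoff surface.

*The symplectic form.* We allow $R$ to vary as well. Up to conjugation by the diagonal matrix above,
$$\Lambda_\pm=G_\pm^{-1}\delta G_\pm+\delta\theta_\pm\,\mathcal A_\pm-\tfrac12\sigma_3\,\delta\ln R_\pm .$$
Insert this in (10). The $\sigma_3$ term drops out because $\mathrm{tr}\,\sigma_3\mathcal A=\mathrm{tr}\,\sigma_3\delta\mathcal A=\mathrm{tr}\,\mathcal A[\mathcal A,\sigma_3]=0$. Using $\mathrm{tr}\,\mathcal A^2=-2q$ and $\mathrm{tr}\,\mathcal A\,\delta\mathcal A=-\delta q$, we find
$$\omega_\pm-\omega_{\mathcal O}(q_\pm)=-\oint\big(\delta\theta\wedge\delta q+q\,\delta\theta\wedge\partial_\theta\delta\theta\big)_\pm d\theta_\pm=-\oint\delta\varphi_\pm\wedge\delta(R_\pm b_\pm)\,dx.\tag{21}$$
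Here $\delta q$ is taken at fixed $\theta$, and the other variations at fixed $x$.

Now substitute (17). In the difference of the last integrals for the two signs, the terms $\Pi\,\delta\varphi_\pm\wedge\delta\varphi_\mp'$ cancel after integration by parts. What remains is
$$2\pi\,\delta\big(\bar\varphi_+\delta\bar q_+-\bar\varphi_-\delta\bar q_-+W\delta\Pi\big).$$
Equation (17) also gives $R_-\delta\bar q_++R_+\delta\bar q_-=K\,\delta\Pi-2\Pi\,\delta R$. By (16), the bracket therefore equals $2(W\Pi/K)\,\delta R$, and
$$\omega=k\big[\omega_{\mathcal O}(q_+)-\omega_{\mathcal O}(q_-)\big]-\frac c3\,\delta\Big(\frac{W\Pi}{K}\Big)\wedge\delta R .\tag{22}$$
Setting $\delta R=0$ completes the proof.

The round circle has $q_\pm=1/4$. The proposal of [4] is thus the vacuum point of this dictionary.

### D. The deformation as inverse mean curvature flow

Equation (5) compares Hamiltonians on a single phase space, whereas gravity provides a separate phase space for each $\mu$. To hold a state fixed, we need a canonical flow between these spaces along which (5) is true.

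**Result 2.** *On convex surfaces, the inverse mean curvature flow*
$$\partial_\mu X=\frac1{2\mu}\,\frac N\kappa\tag{23}$$
*preserves the uniform parametrization and the relation $\mu=6/(\pi cR^2)$, and it is canonical. Along it,*
$$\partial_\mu\mathcal H=O-\frac{\pi c}{12}\Big(\frac{\mathcal H}{\kappa}\Big)'',\qquad\partial_\mu\mathcal P=\frac{\pi c}{12}\Big(\frac{\mathcal P}{\kappa^2}\Big)'',\tag{24}$$
*so (5) holds at every point of phase space. Any other canonical flow obeying (5) differs from (23) by a symmetry of $H$.*

Consider a displacement $\delta X=\nu N$, for which (9) gives $\alpha_\pm=\beta_\mp$. The two expressions $a_+-b_-$ and $a_--b_+$ for the speed must vary equally. By (8) and (4), this gives
$$\gamma_\pm=\tfrac12(1\pm\tau)\nu,\qquad\delta R=-R\kappa\nu .$$
The speed stays uniform exactly when $\nu\propto1/\kappa$. Take $\nu=-1/\kappa$, so that $\delta=R\,\partial_R=-2\mu\,\partial_\mu$. This is (23).

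The sum and difference of the two equations $\gamma_\pm'=a_\pm\beta_\pm-b_\pm\beta_\mp$ give
$$R(\beta_++\beta_-)=\nu',\qquad R(\beta_+-\beta_-)=\frac{(\tau\nu)'+\tau\nu'}{\kappa}=-\Big(\frac{\tau}{\kappa^2}\Big)'.\tag{25}$$
The first two equations of (8), applied to $R\kappa=a_++b_+$ and $R\tau=b_+-b_-$, then give
$$\delta(R\kappa)=-\frac1R\Big(\frac1\kappa\Big)''+R\,\frac{1-\tau^2}{\kappa},\qquad\delta(R\tau)=-\frac1R\Big(\frac\tau{\kappa^2}\Big)''-R\tau.\tag{26}$$
Using (6), (7) and $1/\kappa=1+2\pi^2\mu\mathcal H/\kappa$, these are (24). Integration over $x$ gives (5) and $\partial_\mu P=0$.

Next, insert this displacement as $\delta_1$ in (11). It has $f=\xi=0$, and $\beta_+-\beta_-$ is a total derivative by (25). So it lies in the kernel of $\omega$. Since $\omega$ is closed, the flow preserves $\omega$. It maps each level set of $\mu$ to another, and is therefore canonical.

Finally, the difference of two canonical flows obeying (5) leaves $\mu$, $\omega$ and $H$ unchanged, so it is a symmetry. This proves the result.

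Two comparisons with field theory are available. First, dropping the terms with an explicit $c$ in (24) gives $\mathcal H-\pi^2\mu(\mathcal H^2-\mathcal P^2)=\mathcal H|_{\mu=0}$, the classical solution of [10].

Second, by (3) and (13), $R_\pm\varphi_\pm'$ is the oscillating part of $\frac R2(\kappa\mp\tau)$. Hence the last term of (22) equals $+\,\delta\mathcal X\wedge\delta\mu$, where
$$\mathcal X=\frac{\pi^2}{1-\pi\mu H}\oint\mathcal H\,\partial_x^{-1}\mathcal P\,dx .\tag{27}$$
Since (23) lies in the kernel of $\omega$, it acts on the Virasoro data by $\partial_\mu q_\pm=\{q_\pm,\mathcal X\}$. This is the bilocal generator of [8], with the prefactor found in [9].

The two diffusion terms in (24) have opposite signs. For general non-static data, the flow is therefore not a well-posed initial value problem in either direction. There, Result 2 is a statement about the vector field (23) and about any solutions that exist. Static surfaces do not have this limitation.

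### E. Static surfaces and the undeformed CFT

**Result 3.** *Every static surface at coupling $\mu_0$ has a smooth flow for all $0<\mu\le\mu_0$, and $\mathcal H$ extends smoothly to $\mu=0$. The limit is the energy density of a point of $\mathcal O\times\mathcal O$, that is, of a coherent state of the undeformed CFT. At fixed $\mu_0$, this state determines the surface up to isometry.*

With $\mathcal P=0$, equation (24) reads
$$-\partial_\mu\mathcal H=\frac{\pi c}{12}\Big(\frac{\mathcal H'}{\kappa^2}\Big)'-\pi^2\,\frac{\mathcal H^2}{\kappa},\qquad\kappa=1-2\pi^2\mu\mathcal H .\tag{28}$$
It is parabolic in the direction of decreasing $\mu$ as long as $\kappa>0$, so a smooth solution exists initially. By (26), its $x$-independent solutions have $\kappa^2-1\propto\mu$. The comparison principle then gives
$$\frac\mu{\mu_0}(\kappa_{\min}^2-1)\le\kappa^2-1\le\frac\mu{\mu_0}(\kappa_{\max}^2-1),$$
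where $\kappa_{\min}$ and $\kappa_{\max}$ refer to the initial curve.

Thus $\kappa$ stays between two positive constants, and $\mathcal H=(1-\kappa^2)/[2\pi^2\mu(1+\kappa)]$ is bounded uniformly in $\mu$. So (28) is a uniformly parabolic equation in divergence form with a bounded solution, and its coefficients are smooth up to $\mu=0$. The Hölder and Schauder estimates for such equations [20] bound all derivatives and extend the solution to the closed interval.

By (8), $A_\pm$ evolve by periodic gauge transformations, so the curves stay closed and convex. As $\mu\to0$, (13) and (16) give $\theta_\pm\to x$ and $-cq_\pm/6\to\pi\mathcal H|_{\mu=0}$. Monodromy and winding pass to the limit, which therefore lies in $\mathcal O\times\mathcal O$.

The difference $w$ of two solutions obeys $-\partial_\mu w=\frac{\pi c}{12}(w/\kappa_1\kappa_2)''+hw$, with $h$ smooth. By backward uniqueness for linear parabolic equations [21], $w=0$ at $\mu=0$ implies $w=0$ at $\mu_0$. The curvature determines the curve up to isometry, which completes the proof.

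Static surfaces of every size and shape are thereby assigned states of one CFT, as envisaged in [3].

## III. Surface/State correspondence, $T\overline T$ deformation and complexity

As in [4, 22], the distance between neighbouring states is $d_{HS}^2=1-|\langle\Phi+d\Phi|\Phi\rangle|^2$, and complexity is the length of the shortest path.

The flow (23) takes round circles to round circles, so the ground states $|\Omega^{(\mu)}\rangle$ all have the same classical limit. They differ only in their fluctuations. These have relative size $c^{-1/2}$, so at leading order they obey the linearized flow. In this section the ultraviolet cutoff is held fixed as $c\to\infty$.

### A. The ground state as a cMERA-type circuit

The round circle has curvature $\kappa_\mu=\sqrt{1+\pi c\mu/6}$. It satisfies $\mathcal H(1+\kappa_\mu)=-k$ and $\partial_\mu\ln\kappa_\mu=\pi c/(12\kappa_\mu^2)$. Linearizing (24), the $n$-th Fourier modes obey
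$$\partial_\mu\delta\mathcal H_n=(n^2-1)\,(\partial_\mu\ln\kappa_\mu)\,\delta\mathcal H_n,\qquad\partial_\mu\delta\mathcal P_n=-n^2\,(\partial_\mu\ln\kappa_\mu)\,\delta\mathcal P_n .$$
Linearizing (13) gives $\delta T_\pm=\pi(\delta\mathcal H\mp\kappa_\mu\delta\mathcal P)$. Hence the modes of $\delta T_+\pm\delta T_-$ scale as $e^{\pm r_n}$, where
$$r_n=(n^2-1)\ln\kappa_\mu=\frac{n^2-1}{2}\ln\Big(1+\frac{\pi c\mu}{6}\Big).\tag{29}$$

Expand $T_\pm=\sum_nL_n^\pm e^{\mp in\theta}-c/24$. For $n\ge2$, let $d_n$ and $\tilde d_n$ be $L_n^+$ and $L_n^-$ divided by $[c(n^3-n)/12]^{1/2}$. By Result 1 these are canonical oscillators at leading order, and
$$H=\text{const}+\kappa_\mu^{-1}\sum_nn\,(d_n^\dagger d_n+\tilde d_n^\dagger\tilde d_n).$$
The scaling just found says that
$$d_n(\mu)=\cosh r_n\;d_n(0)+\sinh r_n\;\tilde d_n^\dagger(0),$$
and likewise with $d\leftrightarrow\tilde d$. The ground state is annihilated by all $d_n(\mu)$ and $\tilde d_n(\mu)$. In terms of the oscillators at $\mu=0$, it is
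$$|\Omega^{(\mu)}\rangle=\exp\Big[\sum_{n\ge2}r_n\big(d_n\tilde d_n-d_n^\dagger\tilde d_n^\dagger\big)\Big]|\Omega^{(0)}\rangle .\tag{30}$$
The symmetries left free by Result 2 change this nondegenerate state only by a phase.

There is an independent check in the CFT. The operator $\oint O\,dx=2\pi\sum_nL_n^+L_n^-+\text{(diagonal terms)}$ creates a normalized pair at level $n$ with amplitude $2\pi c(n^3-n)/12$. Dividing by the energy $2n$, first-order perturbation theory gives the coefficient $-\pi c(n^2-1)/12$. This agrees with $-\partial_\mu r_n$ at $\mu=0$.

On the plane, at momentum $p$, (29) becomes $r_p=p^2/2R^2$. The squeezing per unit of $\ln R$ then depends only on $p/R$, as in a scale-invariant cMERA [23]. Its profile is quadratic, whereas that of the massless scalar cMERA considered in [4] is constant below its cutoff.

### B. The complexity of the ground state of the $T\overline T$-deformed CFT

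For any finite set of modes, (30) gives the overlap at two finite couplings:
$$\langle\Omega^{(\mu_1)}|\Omega^{(\mu_2)}\rangle=\prod_n\operatorname{sech}\Big[\frac{n^2-1}{2}\ln\frac{6+\pi c\mu_1}{6+\pi c\mu_2}\Big].\tag{31}$$

For $m$ oscillators, the centred Gaussian states with the metric $d_{HS}^2$ form the symmetric space $Sp(2m,\mathbb R)/U(m)$. It is simply connected and has nonpositive curvature, so any two points are joined by a unique geodesic. The orbits of a fixed squeezing generator through the vacuum are geodesics.

By (29), all the $r_n$ are proportional to the single parameter $\ln\kappa_\mu$. The $T\overline T$ deformation is therefore such an orbit, and *it is the shortest Gaussian path between any two of its ground states*. Its length is
$$C=\Big|\ln\frac{\kappa_{\mu_1}}{\kappa_{\mu_2}}\Big|\;\Big[\sum_n(n^2-1)^2\Big]^{1/2}.\tag{32}$$

References [4, 24] instead regulate the metric by inserting $e^{-\epsilon H}$. This damps the amplitude of a pair at level $n$ by $e^{-2n\epsilon/\kappa_\mu}$. With $z=e^{-4\epsilon/\kappa_\mu}$, we get
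$$d_{HS}^2=\sum_{n\ge2}z^n\,dr_n^2=\Big(\frac{\pi c}{12+2\pi c\mu}\Big)^2\,\frac{z^2(9+19z-5z^2+z^3)}{(1-z)^5}\,d\mu^2 .\tag{33}$$
Restoring the length $\mathrm{Vol}$ of the circle and taking it large gives
$$d_{HS}^2=\frac{\pi c^2\,\mathrm{Vol}}{12288\,\epsilon^5}\,d\mu^2 .\tag{34}$$
The same value follows from integrating the undeformed correlator $\langle OO\rangle=c^2/4|x|^8$ over the two half-planes $\pm t>\epsilon$. So on the plane, the undetermined corrections to this correlator in [4] do not contribute at leading order in $c$. On the circle, (33) gives the full dependence on $c\mu$.

### C. Holographic complexity

The CV conjecture [25] sets $C_V=\mathcal V/G$, where $\mathcal V$ is the volume of the maximal slice. Let a convex $\Sigma$ bound a smooth maximal spacelike disc lying on the side of $N$, with principal curvatures $\pm\eta$.

The intrinsic curvature of the disc is $-1+\eta^2$. Its inward conormal is a boost of $N$ by some rapidity $\chi$, so the geodesic curvature of $\Sigma$ in the disc is $\kappa\cosh\chi\ge\kappa$. The Gauss–Bonnet theorem, used for static slices in [26], gives $\mathcal V\ge2\pi(K-1)$. Since $H=\frac c6R(R-K)$, we obtain
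$$C_V\ \ge\ \frac{4\pi c}{3}(R-1)-\frac{8\pi H}{R}.\tag{35}$$
Equality holds exactly when the disc is totally geodesic. For all static surfaces, the holographic complexity is thus determined by the coupling and the energy.

We can now make the comparison of [4] quantitative. On the plane, take $\epsilon=\zeta/R$, which is a fixed proper length $\zeta$ on the cutoff surface, and let $\mathcal N=\mathrm{Vol}/\epsilon$. Integrating (34) from $R=0$ gives
$$C^{(1)}\equiv\int\sqrt{\mathcal N}\,d_{HS}=\frac{\sqrt{3/\pi}}{16\,\zeta^3}\,\mathrm{Vol}\cdot R,\qquad\text{whereas}\qquad C_V=\frac{2c}{3}\,\mathrm{Vol}\cdot R .\tag{36}$$
Both scale as $\mathrm{Vol}/\sqrt\mu$, which confirms the scaling found in [4]. However, at fixed $\zeta$ the first is of order $c^0$ and the second is of order $c$. They could agree in magnitude only if $\zeta$ shrank with $c$, and we do not control that regime.

## IV. Conclusions and discussions

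We have extended the $T\overline T$ realization of the surface/state correspondence from uniform slices to all admissible convex surfaces in AdS$_3$. The dictionary is explicit, invertible and symplectic at finite coupling. Changing the coupling at fixed state moves the surface by inverse mean curvature flow, and for static surfaces this flow can be followed all the way to the undeformed CFT. The ground states form a geodesic of squeezed states, with the overlaps (31) and the information metric (33).

These results hold at leading order in $1/c$. They use the Brown–York tensor without the improvement terms discussed in [14], and they do not include bulk matter. Equations (24) were derived locally along the curve, so they also apply to each boundary of the eternal BTZ black hole. They may serve as a starting point for the complexity of the thermofield double, a question raised in [4] that we have not settled here.
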